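\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\g}{\mathfrak g}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\one}{\mathbf 1}
\newcommand{\sX}{\mathsf X}
\newcommand{\sK}{\mathsf K}
\newcommand{\mt}{\mathsf t}
\newcommand{\md}{\mathsf d}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ptr}{ptr}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Topological field theories from weight modules]{Topological field theories from weight modules of quantum supergroups and of $\widehat{\mathfrak{sl}}_2$ at admissible level}
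\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A category of weight modules is usually neither finite nor semisimple. It still defines a three-dimensional topological field theory if it is relative modular. The main technical result is a criterion for relative modularity that involves only the twist and the Grothendieck ring, so that no Hopf link has to be computed.

As a first application, weight modules of the unrolled quantum supergroup of a basic classical Lie superalgebra form a relative modular category at roots of unity of odd order, under a mild coprimality condition. This includes $\mathfrak{osp}(m|2n)$, $F(4)$, $G(3)$ and $D(2,1;\alpha)$ for rational $\alpha$, and solves the type II problem of Porter and Young at these roots of unity. As a second application, weight modules of the simple affine vertex algebra of $\mathfrak{sl}_2$ form a relative modular category at every non-integral admissible level.
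\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a simple Lie algebra and $k$ a positive integer. The modules of the affine vertex algebra $L_k(\g)$ form a modular fusion category, and this category defines Chern--Simons theory at level $k$. Two natural variations destroy this picture: replacing $\g$ by a Lie superalgebra, and replacing $k$ by a fractional admissible level. In both situations one is led to a category of weight modules. It has continuous families of simple objects, it is not semisimple, and its projective objects have dimension zero.

Costantino, Geer and Patureau-Mirand showed how to obtain invariants of $3$-manifolds from categories of this kind \cite{CGP}. Building on \cite{BCGP}, De Renzi identified the condition under which these invariants extend to a topological field theory \cite{DR}. It is called \emph{relative modularity}.

So far this condition has been verified family by family. It holds for unrolled quantum groups of simple Lie algebras at odd roots of unity \cite{DGP}. For superalgebras there are results on $\mathfrak{sl}(2|1)$ \cite{Ha}, $\mathfrak{sl}(m|n)$ \cite{AGP}, $\mathfrak{gl}(1|1)$ \cite{GY} and $\mathfrak{osp}(1|2)$ \cite{GGY}. Most recently Porter and Young treated $\mathfrak{osp}(2|2n)$, and they pose the problem of constructing relative modular categories for the Lie superalgebras of type II \cite{PY}. General sufficient conditions, in terms of matrices of Hopf links, are given in \cite{GPR}.

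On the vertex algebra side, McRae proved that a simple self-contragredient $\ZZ_{\geq0}$-graded $C_2$-cofinite vertex operator algebra has a finite modular category of modules \cite{Mc}. This does not cover fractional levels. There the weight modules of $L_k(\sltwo)$ are known to form a vertex tensor category \cite{C1}, which is ribbon \cite{CMY,NORW}. To our knowledge no topological field theory has been constructed from it for general $k$.

We treat both cases by one argument. Modulo a lattice of invertible objects, each generic degree of the category is finite and semisimple. We show that two elementary properties of these finite pieces already imply relative modularity (Theorem \ref{thm:criterion}). One concerns eigenvalues of the twist and the other is an identity in the Grothendieck ring. This leads to the following results.

\begin{theorem}\textup{(Theorem \ref{thm:nichols} and Corollary \ref{cor:super})}
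Let $\g$ be one of $\mathfrak{gl}(m|n)$, $\mathfrak{osp}(m|2n)$, $F(4)$, $G(3)$, or $D(2,1;\alpha)$ with $\alpha\in\QQ\setminus\{0,-1\}$. Normalize the invariant form to be integral. Let $N\geq5$ be odd and prime to the non-zero squared lengths of the roots. Then the weight modules of the unrolled quantum supergroup of $\g$ at $q=e^{2\pi i/N}$ form a relative modular category.
\end{theorem}

\begin{theorem}\textup{(Theorem \ref{thm:affine})}
Let $k=-2+\frac uv$ with $u,v\geq2$ coprime. Then the weight modules of $L_k(\sltwo)$ form a relative modular category. The grading group is $\CC/2\ZZ$ if $4\nmid u$, and $\CC/\ZZ$ if $4\mid u$.
\end{theorem}

These theorems and their proofs have the following consequences.
\begin{enumerate}
\item Each of these categories defines an extended three-dimensional topological field theory, see Corollary \ref{cor:tqft}.
\item The generic fusion rules satisfy a Verlinde formula, see Corollary \ref{cor:verlinde}.
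\item The first theorem uses no root combinatorics beyond finite-dimensionality. It holds for every finite-dimensional Nichols algebra with braiding $(-1)^{p_ip_j}q^{a_{ij}}$, where $(a_{ij})$ is a symmetric integer matrix and $q$ has odd order, see Corollary \ref{cor:odd}.
\end{enumerate}

The following questions are not settled here.
\begin{enumerate}
\item At roots of unity of even order, Theorem \ref{thm:nichols} applies only if the parity condition \eqref{eq:parity} holds.
\item For $D(2,1;\alpha)$ with irrational $\alpha$ the Nichols algebra is infinite-dimensional, and our method does not apply.
\item We do not compare the state spaces with conformal blocks.
\end{enumerate}

\subsection{Organization}
Section \ref{sec:rel} recalls relative modular categories. The criterion is proved in section \ref{sec:crit}. It is applied to quantum supergroups in section \ref{sec:super} and to the affine vertex algebra in section \ref{sec:affine}. Section \ref{sec:tqft} collects the consequences.

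\section{Relative modular categories}\label{sec:rel}

Let $\cC$ be a locally finite abelian $\CC$-linear ribbon category with $\End(\one)=\CC$, braiding $c$ and twist $\theta$. We write $K(\cC)$ for its complexified Grothendieck ring and set
\[
m_{A,B}=c_{B,A}\,c_{A,B},\qquad \Phi_B^A=\ptr_B(m_{A,B})\in\End(A).
\]
Thus $\Phi_B^A$ is a loop coloured by $B$ around a strand coloured by $A$. It is natural in $A$, and $\Phi_{B\otimes B'}=\Phi_B\Phi_{B'}$. We have $\theta_{A\otimes B}=m_{A,B}(\theta_A\otimes\theta_B)$.

\subsection{Definitions}
We follow \cite{DR}.

\begin{definition}\label{def:datum}
A \emph{grading datum} on $\cC$ consists of the following.
\begin{enumerate}
\item A grading $\cC=\bigoplus_{g\in G}\cC_g$ by an abelian group $G$, with all $\cC_g\neq0$.
\item An abelian group $Z$ and a monoidal functor $\iota:Z\to\cC_0$ with $\theta_{\iota(z)}=\id$, such that $Z$ acts freely on the isomorphism classes of simple objects.
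\item A bicharacter $\psi:G\times Z\to\CC^\times$ with $m_{A,\iota(z)}=\psi(g,z)\,\id$ for $A\in\cC_g$.
\item A subset $\sX=-\sX$ of $G$, no finite union of whose translates covers $G$. Degrees outside $\sX$ are called \emph{generic}. For generic $g$, the category $\cC_g$ is required to be semisimple with finitely many $Z$-orbits of simple objects.
\end{enumerate}
\end{definition}

Fix such a datum. For generic $g$ let $\Theta(g)$ be a set of representatives of these orbits. Note that $\dim\iota(z)=\pm1$.

An object $V\neq0$ of generic degree is projective, and $A\otimes V\otimes V^*$ surjects onto $A$. Hence $\cC$ has enough projectives. Projective and injective objects coincide \cite[Proposition 6.1.3]{EGNO}. Let $P_\one$ be the projective cover of $\one$.

\begin{theorem}\label{thm:trace}\textup{\cite{GKP,GPV}}
If the socle of $P_\one$ is $\one$, then there is a non-zero family of linear maps $\mt_P:\End(P)\to\CC$, for $P$ projective, which is cyclic and compatible with left and right partial traces. It is unique up to a scalar and satisfies $\mt_{P^*}(f^*)=\mt_P(f)$.
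\end{theorem}

Assume for the rest of this section that $\mt$ exists, and put $\md(P)=\mt_P(\id)$. If $V$ is simple of generic degree, then $\md(V)\neq0$. Indeed every projective is a summand of some $V\otimes A$, so $\md(V)=0$ would force $\mt=0$. For generic $h$ and $A\in\cC_0$ define the Kirby loop
\[
\Omega_h^A=\sum_{V\in\Theta(h)}\md(V)\,\Phi_V^A\ \in\End(A).
\]
It does not depend on the choice of $\Theta(h)$, because $\psi(0,z)=1$ and $(\dim\iota(z))^2=1$.

\begin{definition}
$\cC$ is \emph{relative modular} if there is $\zeta\in\CC^\times$ such that, for all generic $g,h$ and all $V,V'\in\Theta(g)$,
\begin{equation}\label{eq:relmod}
\md(V)\,\Omega_h^{V\otimes V'^*}=\delta_{V,V'}\,\zeta\ \mathrm{coev}_V\circ\mathrm{ev}_V .
\end{equation}
\end{definition}

\subsection{Handle slides and Hopf links}

The next lemma is the handle slide property of \cite{CGP}. We include the proof of the form that we need.

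\begin{lemma}\label{lem:slide}
Let $A\in\cC_0$ and $W\in\cC_w$. If $h$ and $h+w$ are generic, then
\[
m_{A,W}\,(\Omega_h^A\otimes\id_W)=\Omega_{h+w}^A\otimes\id_W .
\]
\end{lemma}

\begin{proof}
Let $V\in\cC_h$ and $U\in\cC_{h+w}$ be simple. Choose bases $i_a$ of $\Hom(U,W\otimes V)$ and $p_a$ of $\Hom(W\otimes V,U)$ with $\mt_U(p_ai_b)=\delta_{ab}$, and put
\[
T(U,V)=\md(U)\md(V)\sum_a\ptr_V\big((\id_A\otimes i_a)\,m_{A,U}\,(\id_A\otimes p_a)\big)\in\End(A\otimes W).
\]
This is unchanged if $U$ and $V$ are both tensored with $\iota(z)$. We sum it over the pairs $(U,V)$ modulo $Z$ in two ways. Only finitely many terms are non-zero.

We have $\sum_{U,a}\md(U)\,i_ap_a=\id_{W\otimes V}$. So summing over $U$ first gives $\sum_{V\in\Theta(h)}\md(V)\ptr_V(m_{A,W\otimes V})$, which is the left side.

Bending the $W$-strand turns $i_a$ and $p_a$ into maps $\hat\imath_a:W^*\otimes U\to V$ and $\hat p_a:V\to W^*\otimes U$. By the partial trace property these are dual bases for $\mt_V$. Hence $\sum_{V,a}\md(V)\,\hat p_a\hat\imath_a=\id_{W^*\otimes U}$. So summing over $V$ first gives $\sum_{U\in\Theta(h+w)}\md(U)\,\Phi_U^A\otimes\id_W$, which is the right side.
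\end{proof}

For $Y$ simple of generic degree $h$, define scalars $\chi_Y(A)$ and $S(A,Y)$ by
\[
\Phi_A^Y=\chi_Y(A)\,\id_Y,\qquad S(A,Y)=\mt_{A\otimes Y}(m_{A,Y})=\md(Y)\chi_Y(A).
\]
If $X$ is also simple of generic degree, then isotopies of the Hopf link give $S(X,Y)=S(Y,X)$ and $S(X^*,Y)=S(X,Y^*)$.

\begin{lemma}\label{lem:char}
$\chi_Y$ is a ring homomorphism $K(\cC)\to\CC$, and $\chi_Y(\iota(z))=\dim\iota(z)\,\psi(h,z)$.
\end{lemma}

\begin{proof}
Only additivity needs an argument. A short exact sequence splits after tensoring with the projective object $Y$. By naturality the monodromy is block triangular for this splitting. Its trace is therefore the sum of the traces of the diagonal blocks.
\end{proof}

\section{A criterion for relative modularity}\label{sec:crit}

Consider two conditions on a grading datum. Neither refers to the trace $\mt$.

\begin{enumerate}
\item[(T)] Let $I\in\cC_0$ be indecomposable. Suppose that for each generic $g$ there is $c_g\in\CC$ such that the twist of $I\otimes W$ is the scalar $c_g\theta_W$ for all simple $W\in\cC_g$. Then $I\cong\iota(z)$ for some $z\in Z$.
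\item[(F)] There are degrees $g,h$ and an element $f=\sum_zf_z[\iota(z)]\in K(\cC)$ such that
\begin{itemize}
\item $g$, $2g$ and $h$ are generic, and $|\psi(h,z)|=1$ for all $z$;
\item $f$ is a linear combination of products $[X][X']$ with $X\in\cC_g$ and $X'\in\cC_{-g}$;
\item $\sum_zf_z\dim\iota(z)\,\psi(h,z)\neq0$.
\end{itemize}
\end{enumerate}

\begin{theorem}\label{thm:criterion}
If a grading datum on $\cC$ satisfies \textup{(T)} and \textup{(F)}, then the trace $\mt$ exists and $\cC$ is relative modular.
\end{theorem}

Step 2 below adapts the transparency argument of Brugui\`eres \cite{Br}; compare also \cite{DGP}. Step 4 is a graded version of the proof in \cite{ENO} that a fusion category has non-zero dimension.

\begin{proof}
\textbf{Step 1:} The trace exists.

The object $P_\one$ is an indecomposable injective, so its socle $D$ is simple. Let $V,V'$ be simple of the same generic degree. The multiplicity of $P_\one$ in the projective object $V'\otimes V^*$ equals both $\dim\Hom(D,V'\otimes V^*)$ and $\dim\Hom(V'\otimes V^*,\one)$. Hence
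\[
\dim\Hom(D\otimes V,V')=\dim\Hom(V',V),
\]
and so $D\otimes V\cong V$. By (T), with $c_g=1$, we get $D\cong\iota(z)$. Since $Z$ acts freely, $z=0$. Thus Theorem \ref{thm:trace} applies.

\medskip\noindent
\textbf{Step 2:} For $A\in\cC_0$, the image of $\Omega_h^A$ is a direct sum of objects $\iota(z)$.

Let $h,h+w$ be generic and $0\neq W\in\cC_w$. The map $m_{A,W}$ is invertible and commutes with $\Omega_h^A\otimes\id_W$. The functor $-\otimes W$ is exact and faithful. By Lemma \ref{lem:slide}, the maps $\Omega_h^A$ and $\Omega_{h+w}^A$ therefore have the same kernel and the same image. So this image $I$ is independent of the generic degree $h$, and
\begin{equation}\label{eq:aw}
\Omega_{h+w}^A=a_w\,\Omega_h^A,\qquad m_{I,W}=a_w\otimes\id_W\quad\text{for all }W\in\cC_w,
\end{equation}
for an automorphism $a_w$ of $I$. The second identity is available for every $w$, since we may choose $h$ with $h$ and $h+w$ generic.

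By naturality of $m$, the map $a_w$ commutes with $\End(I)$. So it preserves each indecomposable summand $I'$ of $I$. On $I'$ the map $a_w\theta_I$ has a single eigenvalue $c_w$. If $w$ is generic and $W$ is simple, then the twist of $I'\otimes W$ has the single eigenvalue $c_w\theta_W$. It is a scalar because $I'\otimes W$ is semisimple. Condition (T) gives $I'\cong\iota(z)$.

\medskip\noindent
\textbf{Step 3:} Equation \eqref{eq:relmod} holds for some $\zeta\in\CC$.

Let $V,V'\in\Theta(g)$ and $A=V\otimes V'^*$. The space $\Hom(A,\iota(z))\cong\Hom(V,\iota(z)\otimes V')$ vanishes unless $V=V'$ and $z=0$. By Step 2, $\Omega_h^A=0$ if $V\neq V'$.

Let $V=V'$. Then the image $I$ is $0$ or $\one$, so $\Omega_h^A$ is a multiple of $\mathrm{coev}_V\circ\mathrm{ev}_V$. It does not depend on $h$, because $a_w=\id$ in \eqref{eq:aw}. Write $A=P_\one\oplus Q$. The summand $Q$ has no non-zero map to any $\iota(z)$, so $\Omega_h^Q=0$. Hence
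\[
\zeta:=\mt_A(\Omega_h^A)=\mt_{P_\one}(\Omega_h^{P_\one})
\]
depends neither on $h$ nor on $V$. Since $\mt_A(\mathrm{coev}_V\circ\mathrm{ev}_V)=\md(V)$, we obtain \eqref{eq:relmod}.

For any projective $A\in\cC_0$, the partial trace property gives
\[
\mt_A(\Omega_h^A)=\sum_{Y\in\Theta(h)}\md(Y)^2\chi_Y(A).
\]
Applying this to $A=V\otimes V'^*$ yields
\begin{equation}\label{eq:orth}
\sum_{Y\in\Theta(h)}S(V,Y)\,S(V'^*,Y)=\zeta\,\delta_{V,V'} .
\end{equation}

\medskip\noindent
\textbf{Step 4:} $\zeta\neq0$.

Take $g,h,f$ as in (F). Fix $Y\in\Theta(h)$ and put $\chi=\chi_Y$. By Lemma \ref{lem:char}, $|\chi(\iota(z))|=1$ for all $z$, and $\chi(f)\neq0$. For generic $a$ put
\[
n(a)=\sum_{X\in\Theta(a)}|\chi(X)|^2 .
\]
Since $f$ is a combination of products with one factor in $\cC_g$, we have $n(g)>0$.

Let $W\in\cC_g$ and consider
\[
\sum\dim\Hom(W\otimes X,X')\ \chi(X')\,\overline{\chi(X)} .
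\]
The sum runs over pairs of simple objects $X\in\cC_g$, $X'\in\cC_{2g}$ modulo the diagonal action of $Z$. It is well defined because $|\chi(\iota(z))|=1$. Summing over $X'$ first gives $\chi(W)\,n(g)$. Summing over $X$ first, and using $\Hom(W\otimes X,X')\cong\Hom(X,W^*\otimes X')$, gives $\overline{\chi(W^*)}\,n(2g)$. Thus
\[
\chi(W)\,n(g)=\overline{\chi(W^*)}\,n(2g).
\]
The left side is non-zero for some $W$, so $n(2g)>0$. Now apply \eqref{eq:orth} with $V=V'=Y$, summing over $\Theta(g)$, and use the symmetries of $S$. This gives
\[
\zeta=\md(Y)^2\sum_{X\in\Theta(g)}\chi(X)\chi(X^*)=\md(Y)^2\,\frac{n(g)^2}{n(2g)}\neq0. \qedhere
\]
\end{proof}

\section{Unrolled quantum supergroups}\label{sec:super}

\subsection{Weight modules}

Let $\Lambda$ be a lattice with a non-degenerate symmetric bilinear form $(\ ,\ )$ taking rational values. Put $\mathfrak h^*=\Lambda\otimes\CC$. Fix linearly independent $\alpha_1,\dots,\alpha_n\in\Lambda$ and parities $p_i\in\ZZ/2$. Let $B$ be the Nichols algebra with diagonal braiding
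\[
q_{ij}=(-1)^{p_ip_j}e^{\pi i(\alpha_i,\alpha_j)} .
\]
We assume that $B$ is finite-dimensional. It is graded by $Q_+=\sum\ZZ_{\geq0}\alpha_i$, and it is a Frobenius algebra with one-dimensional top component. Let $\delta\in Q_+$ be the top degree.

A \emph{weight module} is a finite-dimensional $\mathfrak h^*$-graded superspace with operators $E_i$ and $F_i$, of weights $\alpha_i$ and $-\alpha_i$ and of parity $p_i$. The $E_i$ and the $F_i$ are required to satisfy the relations of the two halves $B^+$ and $B^-$ of the Drinfeld double of $B$, together with
\[
E_iF_j-(-1)^{p_ip_j}F_jE_i=\delta_{ij}\,(K_{\alpha_i}-K_{-\alpha_i}).
\]
Here $K_\mu$ acts on the weight space $\lambda$ by $e^{\pi i(\mu,\lambda)}$. Let $\cU$ be the category of weight modules and even morphisms.

We recall the standard structure of this unrolled double \cite{H2,AS}. It has a triangular decomposition. The coproduct
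\[
\Delta(E_i)=1\otimes E_i+E_i\otimes K_{\alpha_i},\qquad\Delta(F_i)=K_{-\alpha_i}\otimes F_i+F_i\otimes1
\]
makes $\cU$ a rigid tensor category. It is braided. The $R$-matrix is the product of the operator $e^{\pi i(\lambda,\mu)}$ on weight spaces $\lambda\otimes\mu$ and the canonical element of $B^+\otimes B^-$.

Let $M(\lambda,p)$ be the Verma module with highest weight $\lambda$ and a highest weight vector $v_\lambda$ of parity $p$. It is free of rank one over $B^-$, and its weights lie between $\lambda-\delta$ and $\lambda$. We write $M(\lambda)$ if the parity does not matter. Every simple module is a quotient of a Verma module. The weights modulo $\Lambda$ grade $\cU$ by the algebraic torus
\[
G=\mathfrak h^*/\Lambda .
\]

\begin{lemma}\label{lem:generic}
There is a proper Zariski closed subset $\sX=-\sX$ of $G$ such that for $g\notin\sX$ the category $\cU_g$ is semisimple, and its simple objects are the $M(\lambda,p)$ with $\lambda\in g$.
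\end{lemma}

\begin{proof}
For $x\in B^-$ the commutation relation gives
\[
E_i\,xv_\lambda=\big(e^{\pi i(\alpha_i,\lambda)}\partial_i(x)-e^{-\pi i(\alpha_i,\lambda)}\partial_i'(x)\big)v_\lambda .
\]
The maps $\partial_i,\partial_i'$ do not depend on $\lambda$. Up to non-zero scalars on homogeneous components they are the skew derivations of the Nichols algebra. In particular the $\partial_i$ have no common kernel in non-zero degree.

The numbers $e^{\pi i(\alpha_i,\lambda)}$ can be chosen independently. If they are all large, then $M(\lambda)$ has no singular vector below $v_\lambda$, so it is simple. Simplicity is a Zariski open condition on these numbers. Since the form is rational, they are regular functions on a finite cover of $G$. So the degrees containing a reducible Verma module lie in a proper closed subset of $G$. Let $\sX$ be its union with its negative. (A precise determinant formula is in \cite{HY}.)

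Let $g\notin\sX$, and let $0\to M(\mu)\to A\to M(\lambda)\to0$ be exact in $\cU_g$. Suppose that $\mu-\lambda\notin Q_+\setminus\{0\}$. Then a homogeneous preimage of $v_\lambda$ is killed by all $E_i$, and the sequence splits. Otherwise a homogeneous preimage of the lowest weight vector of $M(\lambda)$ is killed by all $F_i$. It generates a submodule of dimension at most $\dim B$ which surjects onto $M(\lambda)$. Again the sequence splits.
\end{proof}

Characters embed $K(\cU)$ into the group algebra of $\mathfrak h^*\times\ZZ/2$. Comparing characters, we see that if $A\otimes M(\mu)$ has generic degree, then
\begin{equation}\label{eq:tensorverma}
A\otimes M(\mu)\cong\bigoplus_\nu M(\mu+\nu),
\end{equation}
where $\nu$ runs over the weights of $A$ with multiplicity.

\subsection{The ribbon structure}

\begin{proposition}\label{prop:ribbon}
The numbers $(\alpha_i,\alpha_i+\delta)$ are integers. If
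\begin{equation}\label{eq:parity}
(\alpha_i,\alpha_i+\delta)\in2\ZZ\qquad\text{for all }i,
\end{equation}
then $\cU$ is a ribbon category with pivot $K_{-\delta}$. Its twist acts on a highest weight vector of weight $\lambda$ by $e^{\pi i(\lambda,\lambda-\delta)}$.
\end{proposition}

\begin{proof}
The square of the antipode multiplies $E_i$ by $e^{\pi i(\alpha_i,\alpha_i)}$ and $F_i$ by the inverse of this number. So $K_\rho$ is a pivot whenever $(\rho,\alpha_i)\equiv(\alpha_i,\alpha_i)\bmod2\ZZ$ for all $i$. Such a $\rho$ exists because the $\alpha_i$ are independent.

The pivot defines a balancing $\theta_A=\ptr(c_{A,A})$. On a highest weight vector only the Cartan part of the $R$-matrix contributes, so $\theta$ acts on it by $e^{\pi i(\lambda,\lambda+\rho)}$.

Following \cite{GP}, consider the monoidal natural automorphism $\eta_A=\theta_A^{-1}(\theta_{A^*})^*$ of the identity functor. In generic degree $M(\lambda)^*\cong M(\delta-\lambda)$. Hence $\eta$ acts on $M(\lambda)$ by
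\[
e^{\pi i(\delta-2\lambda,\ \delta+\rho)} .
\]
Choose $\lambda,\mu$ such that $\lambda$, $\mu$ and $\lambda+\mu$ have generic degree. Then $\eta$ is a scalar on $M(\lambda)\otimes M(\mu)$. By \eqref{eq:tensorverma} this module contains $M(\lambda+\mu)$ and $M(\lambda+\mu-\alpha_i)$. Therefore $(\alpha_i,\delta+\rho)\in\ZZ$, which is the first claim.

If \eqref{eq:parity} holds, we may take $\rho=-\delta$. Then $\eta$ is trivial in generic degrees. For any homogeneous $A$ there is $W\neq0$ such that $W$ and $A\otimes W$ have generic degree. Thus $\eta_A\otimes\id_W=\id$, and so $\eta_A=\id$.
\end{proof}

\subsection{Relative modularity}

The sublattice
\[
\Pi=\{\lambda\in\Lambda\mid(\lambda,\Lambda)\subset\ZZ\}
\]
has finite index in $\Lambda$. For $\lambda\in\Pi$ there is a one-dimensional module $\CC_{\lambda,p}$ of weight $\lambda$ and parity $p$, since $K_{\alpha_i}=K_{-\alpha_i}$ on this weight.

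\begin{theorem}\label{thm:nichols}
Assume \eqref{eq:parity}, and assume that $(\lambda,\lambda-\delta)\in2\ZZ$ for all $\lambda\in\Pi$. Then $\cU$ is relative modular with respect to
\[
G=\mathfrak h^*/\Lambda,\qquad Z=\Pi\times\ZZ/2,\qquad\iota(\lambda,p)=\CC_{\lambda,p}.
\]
\end{theorem}

\begin{proof}
The modules $\CC_{\lambda,p}$ have trivial twist by Proposition \ref{prop:ribbon}. They act freely on simple modules by shifting highest weight and parity. Their monodromy with $\cU_g$ is $\psi(g,(\lambda,p))=e^{2\pi i(g,\lambda)}$. By Lemma \ref{lem:generic}, a generic degree is semisimple with $|\Lambda/\Pi|$ orbits of simple objects. Since $G$ is irreducible, finitely many translates of $\sX$ do not cover it. So we have a grading datum.

\emph{Condition \textup{(T)}.} Let $I$ be as in (T), and let $\mu$ have generic degree $g$. Apply \eqref{eq:tensorverma} to $I\otimes M(\mu)$ and compare twists. For every weight $\nu$ of $I$ we get
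\[
c_g=e^{2\pi i(\mu,\nu)}\,e^{\pi i(\nu,\nu-\delta)} .
\]
These $\mu$ are dense in $\mathfrak h^*$, so $I$ has only one weight $\nu$, and $\nu\in\Lambda$. Hence all $E_i$ and $F_i$ act as zero, and the indecomposable module $I$ is one-dimensional. Since $c_g$ depends only on $\mu$ modulo $\Lambda$, we have $(\nu,\Lambda)\subset\ZZ$. Thus $\nu\in\Pi$.

\emph{Condition \textup{(F)}.} Choose $g$ such that $g$ and $2g$ are generic. Let $\varepsilon$ be the class of $\CC_{0,1}$ and let $b$ be the character of $M(0,0)$. The character of $M(\lambda,p)$ is $e^\lambda\varepsilon^pb$. So the products $[X][X']$ with $X\in\cU_g$ and $X'\in\cU_{-g}$ span the ideal generated by $b^2$ in $\CC[\Lambda\times\ZZ/2]$.

Let $\tilde b\in\CC[\Lambda]$ be obtained from $b$ by setting $\varepsilon=-1$. It has constant term $1$, so it is non-zero. Let $\sum_\lambda f_\lambda e^\lambda\in\CC[\Pi]$ be the norm of $\tilde b^{\,2}$ for the finite free extension $\CC[\Pi]\subset\CC[\Lambda]$. This norm is non-zero and is divisible by $\tilde b^{\,2}$ in $\CC[\Lambda]$. Since $(1-\varepsilon)b=(1-\varepsilon)\tilde b$, the element
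\[
f=(1-\varepsilon)\sum_\lambda f_\lambda e^\lambda
\]
lies in the above ideal.

We have $\dim\CC_{\lambda,p}=(-1)^pe^{-\pi i(\delta,\lambda)}$. So the sum in (F) equals
\[
2\sum_\lambda f_\lambda\,e^{-\pi i(\delta,\lambda)}\,e^{2\pi i(h,\lambda)} .
\]
This is a non-zero regular function of $h\in G$. The compact torus $(\Lambda\otimes\mathbb R)/\Lambda$ is Zariski dense in $G$. It therefore contains a generic $h$ at which this function does not vanish, and $|\psi(h,\cdot)|=1$ for this $h$.

Now apply Theorem \ref{thm:criterion}.
\end{proof}

\begin{corollary}\label{cor:odd}
Let $N$ be odd, and suppose that $(\ ,\ )=\frac2N\langle\ ,\ \rangle$ for an integral form $\langle\ ,\ \rangle$ on $\Lambda$. If $B$ is finite-dimensional, then $\cU$ is relative modular.
\end{corollary}

\begin{proof}
Since $N$ is odd, $\frac2N\ZZ\cap\ZZ=2\ZZ$. The numbers $(\alpha_i,\alpha_i+\delta)$ are integers by Proposition \ref{prop:ribbon}. The numbers $(\lambda,\lambda-\delta)$ with $\lambda\in\Pi$ are integers by the definition of $\Pi$. So all of them are even, and Theorem \ref{thm:nichols} applies.
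\end{proof}

Now let $\g$ be one of the Lie superalgebras listed in the introduction, with simple roots $\alpha_i$ of parities $p_i$. Let $\Lambda$ be the standard weight lattice for $\mathfrak{gl}(m|n)$ and the root lattice in the other cases. Normalize the invariant form $\langle\ ,\ \rangle$ to be integral on $\Lambda$, and put $q=e^{2\pi i/N}$ and $(\ ,\ )=\frac2N\langle\ ,\ \rangle$. Then
\[
q_{ij}=(-1)^{p_ip_j}q^{\langle\alpha_i,\alpha_j\rangle},
\]
and $\cU$ is the category of weight modules of the unrolled quantum supergroup of $\g$.

\begin{corollary}\label{cor:super}
If $N\geq5$ is odd and prime to all non-zero numbers $\langle\beta,\beta\rangle$, for $\beta$ a root of $\g$, then this category is relative modular.
\end{corollary}

\begin{proof}
For such $N$ the braiding is of super or Cartan type in Heckenberger's classification. The Nichols algebra is finite-dimensional by \cite{H1}, see \cite[Sections 4 and 5]{AA}. Apply Corollary \ref{cor:odd}.
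\end{proof}

\section{The affine vertex operator algebra of $\sltwo$}\label{sec:affine}

Fix coprime integers $u,v\geq2$ and put $t=\frac uv$, $k=t-2$ and
\[
\lambda_{r,s}=r-1-ts,\qquad\Delta_{r,s}=\frac{(r-ts)^2-1}{4t}.
\]
Let $\cC$ be the category of finitely generated weight modules of $L_k(\sltwo)$ considered in \cite{ACK,C1}. Its objects have finite length, and $h_0$ acts semisimply on them.

\subsection{Modules}

We use the conventions of \cite{CR}. Spectral flow $\sigma^\ell$ turns a vector of $h_0$-weight $\mu$ and conformal weight $\Delta$ into one of weights
\[
\mu+k\ell\qquad\text{and}\qquad\Delta+\tfrac12\ell\mu+\tfrac14k\ell^2 .
\]
Let $1\leq r\leq u-1$ and $1\leq s\leq v-1$. We need three kinds of modules.
\begin{itemize}
\item $\cL_r$ is the simple module with $r$-dimensional top space. In particular $\cL_1=\one$.
\item $\cD_{r,s}$ is the simple module of highest weight $\lambda_{r,s}$. We also put $\cD_{r,0}=\cL_r$.
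\item $\cE_{\lambda;r,s}=\cE_{\lambda;u-r,v-s}$ is the relaxed highest weight module with $h_0$-weights in $\lambda+2\ZZ$ and lowest conformal weight $\Delta_{r,s}$.
\end{itemize}
The module $\cE_{\lambda;r,s}$ and its spectral flows are called \emph{typical} if $\lambda\not\equiv\lambda_{r,s},\lambda_{u-r,v-s}\bmod2$. At these two values we only use the class of $\cE_{\lambda;r,s}$ in $K(\cC)$.

\begin{theorem}\label{thm:modules}\textup{\cite{AM,CR,ACK}}
The simple objects of $\cC$ are the typical modules and the pairwise non-isomorphic modules $\sigma^\ell(\cD_{r,s})$ with $0\leq s\leq v-2$. Typical modules are projective. No simple object has a non-split self-extension. Spectral flow acts freely on the simple objects, and
\begin{equation}\label{eq:ses}
\cD_{r,v-1}\cong\sigma(\cL_{u-r}),\qquad[\cE_{\lambda_{r,s};r,s}]=[\cD_{r,s}]+[\sigma^{-1}(\cD_{r,s-1})]\quad(1\leq s\leq v-1).
\end{equation}
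\end{theorem}

\begin{theorem}\textup{\cite{C1,CMY,NORW}}
$\cC$ is a ribbon category with twist $e^{2\pi iL_0}$. There are natural isomorphisms $\sigma^\ell(\one)\otimes M\cong\sigma^\ell(M)$.
\end{theorem}

By the balancing equation, the monodromy of $\sigma^\ell(\one)$ with a module $M$ is the action of $e^{\pi i\ell h_0}$ on $M$.

\subsection{Fusion rules}

Let $\sK$ be the complexified fusion ring of the $(u,v)$ Virasoro minimal model. It has basis $[r,s]=[u-r,v-s]$, and we set $[r,0]=[r,v]=0$. For $m\in\CC/2\ZZ$ define a linear map
\[
e_m:\sK[y^{\pm1}]\to K(\cC),\qquad e_m(y^\ell[r,s])=[\sigma^\ell(\cE_{m-k\ell;r,s})].
\]
This module has $h_0$-weights in $m+2\ZZ$. If it is typical, then its twist is
\begin{equation}\label{eq:twist}
\exp2\pi i\big(\Delta_{r,s}+\tfrac12\ell m-\tfrac14k\ell^2\big).
\end{equation}

The following rules were conjectured in \cite{CR}. The case $s=0$ of \eqref{eq:fus2} is due to \cite{C1}.

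\begin{theorem}\textup{\cite{C2,NORW}}
Put $D=y+y^{-1}+[1,2]$. For $a,b\in\sK[y^{\pm1}]$ and $0\leq s\leq v-2$,
\begin{align}
e_m(a)\,e_{m'}(b)&=e_{m+m'}(Dab),\label{eq:fus1}\\
[\sigma^\ell(\cD_{r,s})]\,e_m(b)&=e_{m+\lambda_{r,s}+k\ell}\big(y^\ell([r,s+1]+y[r,s])\,b\big).\label{eq:fus2}
\end{align}
\end{theorem}

\subsection{Relative modularity}

Choose a subgroup $\Gamma\subset\CC$ and an integer $n$ as follows:
\[
(\Gamma,n)=\begin{cases}(2\ZZ,\,2v)&\text{if $u$ is odd},\\(2\ZZ,\,v)&\text{if }u\equiv2\bmod4,\\(\ZZ,\,2v)&\text{if }u\equiv0\bmod4.\end{cases}
\]
In each case $kn^2\in4\ZZ$ and
\begin{equation}\label{eq:n}
n\ZZ=\{\ell\in\ZZ\mid k\ell\in\Gamma\ \text{ and }\ \ell\,\Gamma\subset2\ZZ\}.
\end{equation}

\begin{theorem}\label{thm:affine}
$\cC$ is relative modular with respect to the grading by $h_0$-weights in $G=\CC/\Gamma$, the group $Z=\ZZ$, and $\iota(z)=\sigma^n(\one)^{\otimes z}$.
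\end{theorem}

\begin{proof}
The object $\sigma^n(\one)$ has degree zero by \eqref{eq:n}, and its twist is $e^{2\pi ikn^2/4}=1$. The bicharacter is $\psi(g,z)=e^{\pi inzg}$. Let $\sX$ be the finite image of $\frac1v\ZZ$ in $G$. In a degree outside $\sX$ all simple objects are typical. So this degree is semisimple, and it has finitely many orbits under $\sigma^n$. We have a grading datum.

\emph{Condition \textup{(T)}.} Let $I$ be as in (T). Let $W$ be the typical module of class $e_m(y^{\ell'}[r',s'])$, where $m\notin\frac1v\ZZ$. For a composition factor $L$ of $I$, the product $L\otimes W$ is a subquotient of $I\otimes W$. So all its summands have twist $c_g\theta_W$, where $g$ is the class of $m$.

A summand of class $e_{m''}(y^{j+\ell'}[r'',s''])$ has twist $\theta_W\,e^{\pi ijm}$ times a factor that is independent of $m$, by \eqref{eq:twist}. Letting $m$ vary, we see that only one value of $j$ occurs among all summands and all $L$.

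By \eqref{eq:fus1}, a typical $L$ produces at least two values of $j$. By \eqref{eq:fus2}, so does $\sigma^\ell(\cD_{r,s})$ with $1\leq s\leq v-2$. Hence every composition factor of $I$ has the form $\sigma^\ell(\cL_r)$, with one common $\ell$.

For such a factor, \eqref{eq:fus2} and \eqref{eq:twist} give
\begin{equation}\label{eq:cg}
c_g=\exp2\pi i\big(\Delta_{r'',s'}-\Delta_{r',s'}+\tfrac12\ell m+\tfrac12(\ell+\ell')(r-1)+\tfrac14k\ell^2\big)
\end{equation}
whenever $[r'',s']$ occurs in $[r,1][r',s']$. The left side does not depend on $\ell'$, so $r$ is odd. We exclude $r>1$ in two cases, taking $s'=1$.
\begin{itemize}
\item Let $1<r<u-1$. For $r'=2$ both $r''=r-1$ and $r''=r+1$ occur. But $\Delta_{r+1,1}-\Delta_{r-1,1}=\frac{rv}u-1$ is not an integer.
\item Let $r=u-1>1$. Then $u$ is even and $v$ is odd. We have $r''=u-r'$ and
\[
\Delta_{u-r',1}-\Delta_{r',1}=\tfrac14(u-2r')(v-2).
\]
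The values for $r'=1$ and $r'=2$ differ by $\frac12(v-2)\notin\ZZ$.
\end{itemize}
Both cases contradict \eqref{eq:cg}. So every composition factor of $I$ is $\sigma^\ell(\one)$. There are no self-extensions, hence $I\cong\sigma^\ell(\one)$.

Since $I$ has degree zero, $k\ell\in\Gamma$. Since \eqref{eq:cg} depends only on $m$ modulo $\Gamma$, we have $\ell\,\Gamma\subset2\ZZ$. Thus $n\mid\ell$ by \eqref{eq:n}.

\emph{Condition \textup{(F)}.} Put $\tau=[\sigma^{2v}(\one)]$ and $\mathcal S=e_0(\sK[y^{\pm1}])$. Since $2vk\in2\ZZ$, we have $\tau\,e_0(a)=e_0(y^{2v}a)$. By \eqref{eq:ses} the following sum telescopes:
\[
R_r:=\sum_{s=1}^{v-1}(-1)^{s-1}[\sigma^s(\cE_{\lambda_{r,s};r,s})]=[\cL_r]+(-1)^v[\sigma^v(\cL_{u-r})].
\]
Therefore
\[
1-\tau=R_1-(-1)^v\sigma^v(R_{u-1}).
\]
Each relaxed module on the right has $h_0$-weights in $2\ZZ$. So $1-\tau\in\mathcal S$.

Let $P(y)$ be the determinant of multiplication by $D$ on the free $\CC[y^{\pm1}]$-module $\sK[y^{\pm1}]$. Its highest term is $y^{\dim\sK}$, so it is non-zero. Define a non-zero Laurent polynomial $\tilde P$ by
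\[
\tilde P(y^{2v})=\prod_{\omega^{2v}=1}P(\omega y).
\]
Then $\tilde P(y^{2v})$ is divisible by $D$ in $\sK[y^{\pm1}]$. Hence
\[
f=\tilde P(\tau)(1-\tau)\in e_0\big(D\,\sK[y^{\pm1}]\big).
\]
Let $m$ be irrational, with class $g\in G$. Then $g$ and $2g$ are generic. By \eqref{eq:fus1}, $f$ is a linear combination of products $e_m(a)e_{-m}(b)$. Since $n\mid2v$, it is also a combination of the classes $[\iota(z)]$.

The sum in (F) equals $\tilde P(x)(1-x)$, where $x=\dim\sigma^{2v}(\one)\cdot e^{2\pi ivh}$. This is non-zero for all but finitely many $h\in\mathbb R/\Gamma$. For real $h$ we have $|\psi(h,\cdot)|=1$, so (F) holds.

Now apply Theorem \ref{thm:criterion}.
\end{proof}

\section{Existence of topological field theories}\label{sec:tqft}

\begin{theorem}\textup{\cite{DR}}
A relative modular category defines a $Z$-graded once-extended three-dimensional topological field theory. It is defined on admissible cobordisms decorated with a coloured ribbon graph and a compatible cohomology class with coefficients in $G$. It extends the invariant of closed $3$-manifolds of \cite{CGP}.
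\end{theorem}

\begin{corollary}\label{cor:tqft}
The categories of Theorem \ref{thm:nichols}, Corollary \ref{cor:super} and Theorem \ref{thm:affine} define such field theories. In particular they give invariants of admissible decorated closed $3$-manifolds and projective representations of the mapping class groups of decorated surfaces.
\end{corollary}

\begin{corollary}\label{cor:verlinde}
In each of these categories, let $g$, $g'$, $g+g'$ and $h$ be generic. For $X\in\Theta(g)$, $X'\in\Theta(g')$ and $X''\in\Theta(g+g')$,
\begin{multline*}
\sum_{z\in Z}\dim\iota(z)\,\psi(h,z)\,\dim\Hom\big(X\otimes X',X''\otimes\iota(z)\big)\\
=\frac1\zeta\sum_{Y\in\Theta(h)}\frac{S(X,Y)\,S(X',Y)\,S(X''^*,Y)}{\md(Y)} .
\end{multline*}
\end{corollary}

\begin{proof}
By Lemma \ref{lem:char}, $S(X,Y)S(X',Y)/\md(Y)=S(X\otimes X',Y)$. Decompose $X\otimes X'$ into simple objects $U\otimes\iota(z)$ with $U\in\Theta(g+g')$. Each contributes $\dim\iota(z)\,\psi(h,z)\,S(U,Y)$. Now apply \eqref{eq:orth}.
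\end{proof}

\end{document}
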